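\documentclass{amsart}
\usepackage{amsmath}
\usepackage{latexsym, amssymb, amsthm}

\title{Anomalous Vacillatory Learning by Counting Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Fex}{\mathrm{TxtFex}}
\newcommand{\Fext}{\mathrm{TxtFext}}
\newcommand{\Cof}{\mathrm{Cof}}
\DeclareMathOperator{\content}{content}

\begin{document}

\begin{abstract}
In 2012, Beros answered a question of Osherson, Stob and Weinstein by constructing a uniformly computably enumerable family that is $\Fex^*_2$-learnable but not $\Fext^*_*$-learnable. We give a short proof of his theorem that needs no stage-by-stage approximation of a learner's behavior. The family is defined by one formula, without reference to any machine, and a $\Fext^*_*$-learner for it would yield a $\Pi^0_3$ definition of the index set of the cofinite sets.
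\end{abstract}

\maketitle

\section{Introduction}

We separate $\Fex^*_2$ from $\Fext^*_*$ by attaching to each $c.e.$ set $W_e$ two sets that are finite variants of each other exactly when $W_e$ is cofinite. A $\Fex^*_2$-learner can handle these sets without knowing whether $W_e$ is cofinite. A $\Fext^*_*$-learner, we show, would reveal more about that question than the arithmetic hierarchy allows.

Our notation follows \cite{AVL}. We fix a standard numbering $\{W_e\}_{e\in\mathbb N}$ of the $c.e.$ sets, a canonical numbering $\{D_n\}_{n\in\mathbb N}$ of the finite sets, and a computable bijection $\langle\cdot,\cdot\rangle:\mathbb N^2\to\mathbb N$. We abbreviate ``uniformly computably enumerable'' to $u.c.e.$ The range of a string or function $f$ is $\content(f)$, and an enumeration of $A$ is any $f:\mathbb N\to\mathbb N$, computable or not, with $\content(f)=A$. We write $\tau\succeq\sigma$ if $\sigma$ is an initial segment of $\tau$. The relation $A=^cB$ means $|A\triangle B|\leq c$, and $A=^*B$ means that $A\triangle B$ is finite. A machine, or learner, is a computable function from $\mathbb N^{<\mathbb N}$ to $\mathbb N$.

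\begin{Definition}[\cite{POV}]
Let $i,j\in\mathbb N\cup\{*\}$. A machine $M$ \emph{$\Fex^i_j$-learns} a family $\mathcal F$ if, for every enumeration $f$ of a member of $\mathcal F$, there is a finite set $S$, of size at most $j$ when $j\neq *$, such that
\begin{enumerate}
\item $M(f\upharpoonright n)\in S$ for all but finitely many $n$, and
\item $W_a=^i\content(f)$ for all $a\in S$.
\end{enumerate}
\end{Definition}

\begin{Definition}[\cite{STL}]
Call a finite set $S$ \emph{pure} if $W_a=W_b$ for all $a,b\in S$. A machine \emph{$\Fext^i_j$-learns} $\mathcal F$ if the set $S$ in the previous definition can always be chosen pure.
\end{Definition}

The symbols $\Fex^i_j$ and $\Fext^i_j$ also denote the corresponding classes of learnable families, so that $\Fext^i_j\subseteq\Fex^i_j$. Osherson, Stob and Weinstein \cite{STL} asked whether $\Fext^*_*=\Fex^*_*$. The following result from \cite{OP}, which we will not need, shows that a counterexample must involve an unbounded number of errors.

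\begin{Theorem}[Fulk, Jain, Osherson]
$\Fex^i_*\subseteq\Fext^*_*$ for every $i\in\mathbb N$.
\end{Theorem}

Beros \cite{AVL} gave a counterexample, and his is the only earlier proof we know. For each machine he approximates, in stages, an infinite chain of stabilizing sequences. Their settling times determine the gaps in two sets, one with even gaps and one with odd gaps. We keep his pattern of even and odd gaps, the closure under adding finite sets, and his learner, which reads the parity of the first gap. We replace the construction of the gaps and the proof of non-learnability.

The replacement draws on two familiar ideas. One is the locking sequence argument of Blum and Blum \cite{BB}; see also \cite{POV,STL}. The other is to refute learnability by showing that a learner would make an index set too simple, as is done for $\mathrm{TxtEx}$ and the index set of the infinite sets in \cite[Section 1]{AH}. Our index set is $\Cof=\{e:W_e\text{ is cofinite}\}$, whose $\Sigma^0_3$-completeness is classical; see \cite[Chapter IV]{Soare}. We include a proof of what we need, so that the only outside result we rely on, beyond the basics of computability, is that some $\Sigma^0_3$ set is not $\Pi^0_3$.

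\begin{Theorem}[Rogers]\label{cof}
$\Cof$ is not $\Pi^0_3$.
\end{Theorem}

\begin{proof}
Let $X=\{n:\exists k\,\forall y\,\exists z\,R(n,k,y,z)\}$, with $R$ computable, be a set that is not $\Pi^0_3$. Given $n$ and $k$, search for a witness $z$ for each of $y=0,1,2,\ldots$ in turn, and let $U_{n,k}$ be the set of steps at which a witness is found. The sets $V_{n,k}=\{0\}\cup U_{n,0}\cup\dots\cup U_{n,k}$ are nonempty and uniformly computable. If $n\in X$, then $V_{n,k}$ is infinite for all large $k$; otherwise, it is finite for every $k$. Now
$$C_n=\{\langle k,s\rangle: s\notin V_{n,k}\ \vee\ (\exists t>s)(t\in V_{n,k})\}$$
is $c.e.$ uniformly in $n$, and it omits exactly the numbers $\langle k,\max V_{n,k}\rangle$ for which $V_{n,k}$ is finite. Thus $C_n$ is cofinite if and only if $n\in X$, and $X\leq_m\Cof$.
\end{proof}

\section{$\Fex^*_2\not\subseteq\Fext^*_*$}

The idea is as follows. On the $e$th part of our family, a $\Fext^*_*$-learner can be locked into a pure set of hypotheses exactly when $W_e$ is cofinite. This describes $\Cof$ in a $\Sigma^0_3$ way, which is no contradiction. However, once the learner is locked into any finite set $S$, we need only look for the pure set among the subsets of $S$. That search is bounded, and the description becomes $\Pi^0_3$.

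\begin{Theorem}[Beros]\label{main}
Some $u.c.e.$ family $\mathcal L$ belongs to $\Fex^*_2\setminus\Fext^*_*$.
\end{Theorem}

\begin{proof}
For $e\in\mathbb N$ and $i\in\{0,1\}$, put
$$L_e=\{\langle e,y\rangle:y\in\mathbb N\},\qquad A_{e,i}=L_e\setminus\{\langle e,2x+i\rangle:x\notin W_e\},$$
and let
$$\mathcal L=\{A_{e,i}\cup(D_n\cap L_e): e,n\in\mathbb N,\ i\in\{0,1\}\}.$$
The sets $A_{e,i}$ are $c.e.$ uniformly in $e$ and $i$, so $\mathcal L$ is $u.c.e.$

Suppose that a machine $M$ $\Fext^*_*$-learns $\mathcal L$.

\begin{Definition}
An \emph{$e$-string} is a nonempty string with content in $L_e$. An $e$-string $\sigma$ \emph{confines} $M$ to $S$ if $M(\tau)\in S$ for every $e$-string $\tau\succeq\sigma$. An \emph{$e$-trap} is a finite set to which some $e$-string confines $M$.
\end{Definition}

We claim that $W_e$ is cofinite if and only if
\begin{equation}\label{key}
\text{there is an $e$-trap, and every $e$-trap has a subset that is a pure $e$-trap.}
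\tag{$\dagger$}
\end{equation}

\smallskip

\textbf{Case 1:} $W_e$ is cofinite. Then $L_e\setminus A_{e,0}$ is finite, so $L_e\in\mathcal L$. We first show that every $e$-string $\sigma$ extends to an $e$-string that confines $M$ to a pure set. Suppose $\sigma$ does not. List the pure sets, not necessarily effectively, as $P_0,P_1,\ldots$, with each appearing infinitely often. Starting from $\sigma_0=\sigma$, append $\langle e,n\rangle$ to $\sigma_n$ and extend the result to an $e$-string $\sigma_{n+1}$ with $M(\sigma_{n+1})\notin P_n$. Then $\bigcup_n\sigma_n$ is an enumeration of $L_e$ on which the output of $M$ lies outside each pure set infinitely often. This is impossible, as $L_e\in\mathcal L$.

In particular, there is an $e$-trap. Let $S$ be any $e$-trap, witnessed by $\sigma$, and choose an $e$-string $\tau\succeq\sigma$ that confines $M$ to a pure set $P$. Then $\tau$ confines $M$ to $S\cap P$, a pure subset of $S$. So \eqref{key} holds.

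\smallskip

\textbf{Case 2:} $W_e$ is coinfinite. Then $A_{e,0}\neq^*A_{e,1}$. Let $S$ be any $e$-trap, witnessed by $\sigma$. For each $i\in\{0,1\}$, the set $A_{e,i}\cup\content(\sigma)$ belongs to $\mathcal L$ and has an enumeration beginning with $\sigma$. On sufficiently long initial segments of this enumeration, the output of $M$ lies in $S$ and codes a finite variant of $A_{e,i}$. Hence $S$ contains codes for finite variants of both $A_{e,0}$ and $A_{e,1}$. So no $e$-trap is pure, and \eqref{key} fails.

\smallskip

This proves the claim, and we now count quantifiers, representing finite sets by their canonical indices. Confinement is $\Pi^0_1$, so the predicate $T(e,S)$ saying that $S$ is an $e$-trap is $\Sigma^0_2$. Purity is $\Pi^0_2$. Condition \eqref{key} reads
$$(\exists S)\,T(e,S)\ \wedge\ (\forall S)\Big(\neg T(e,S)\ \vee\ \bigvee_{P\subseteq S}\big(T(e,P)\wedge P\text{ is pure}\big)\Big).$$
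The first conjunct is $\Sigma^0_2$. The second is built from $\Sigma^0_2$ and $\Pi^0_2$ predicates by conjunction, disjunction, a bounded quantifier and a universal quantifier, all of which preserve $\Pi^0_3$. Thus $\Cof$ is $\Pi^0_3$, contrary to Theorem \ref{cof}. Therefore $\mathcal L\notin\Fext^*_*$.

\medskip

It remains to give a $\Fex^*_2$-learner $N$ for $\mathcal L$. Let $a_{e,i}$ be a code for $A_{e,i}$, computed from $e$ and $i$. On an $e$-string $\sigma$, the learner finds the least $y$ with $\langle e,y\rangle\notin\content(\sigma)$ and outputs
$$N(\sigma)=\begin{cases}a_{e,0}&\text{if $y$ is even,}\\ a_{e,1}&\text{if $y$ is odd.}\end{cases}$$
On all other strings it outputs $0$. Consider an enumeration of $B=A_{e,i}\cup(D_n\cap L_e)$. On its nonempty initial segments, $N$ outputs only $a_{e,0}$ and $a_{e,1}$. If $B=L_e$, then $W_e$ is cofinite, and both code finite variants of $B$. If $B\neq L_e$, then $y$ converges to the least $y_0$ with $\langle e,y_0\rangle\notin B$. Since $B\supseteq A_{e,i}$, we have $y_0\equiv i\pmod 2$, so $N$ converges to $a_{e,i}$, which codes a finite variant of $B$. Hence $\mathcal L\in\Fex^*_2$.
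\end{proof}

\section{Conclusion}

The proof of Theorem \ref{main} used only three facts about purity: it passes to subsets, it is $\Pi^0_3$, and the members of a pure set code finite variants of one another. Let $E$ be any $\Pi^0_3$ relation such that $a\mathrel{E}b$ implies $W_a=^*W_b$. All three facts remain true if we call a finite set $S$ pure when $a\mathrel{E}b$ for all $a,b\in S$. Consequently, every $\Fex^*_*$-learner for $\mathcal L$ has, on some enumeration of a member of $\mathcal L$, hypotheses $a$ and $b$ that both occur infinitely often and are not $E$-related.

For example, we may take $E$ to be the $\Pi^0_2$ relation
$$W_a=^{c(a,b)}W_b,$$
where $c$ is any computable function. So the disagreement between the final hypotheses of a learner for $\mathcal L$ cannot even be bounded computably in their codes. The separation from $\Fext^*_*$ is the case $c=0$.

\begin{thebibliography}{9}

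\bibitem{AVL}
A.~A. Beros, \emph{Anomalous vacillatory learning}, J. Symbolic Logic \textbf{78} (2013), no.~4, 1183--1188. arXiv:1210.2051.

\bibitem{AH}
A.~A. Beros, \emph{Learning theory in the arithmetic hierarchy}, arXiv:1302.7069, 2013.

\bibitem{BB}
L.~Blum and M.~Blum, \emph{Toward a mathematical theory of inductive inference}, Information and Control \textbf{28} (1975), 125--155.

\bibitem{POV}
J.~Case, \emph{The power of vacillation in language learning}, SIAM J. Comput. \textbf{28} (1999), no.~6, 1941--1969.

\bibitem{OP}
M.~Fulk, S.~Jain and D.~N. Osherson, \emph{Open problems in ``Systems that learn''}, J. Comput. System Sci. \textbf{49} (1994), 589--604.

\bibitem{STL}
D.~N. Osherson, M.~Stob and S.~Weinstein, \emph{Systems That Learn}, MIT Press, Cambridge, MA, 1986.

\bibitem{Soare}
R.~I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer-Verlag, Berlin, 1987.

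\end{thebibliography}

\end{document}
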